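\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\lib}{\mathbb L}
\newcommand{\der}{\operatorname{\mathcal{D}er}}
\newcommand{\DER}{\operatorname{\mathscr{D}er}}
\newcommand{\mc}{\operatorname{MC}}
\newcommand{\wmc}{\widetilde{\operatorname{MC}}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ho}{\operatorname{Ho}\mathbf{sset}^1}
\newcommand{\re}[1]{\langle #1\rangle}

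\begin{document}

\title{A short proof of the realization theorem\\ for Lie algebras of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'elix, Fuentes and Murillo described Lie algebras of derivations whose Maurer-Cartan sets classify the rational homotopy types with given homology or cohomology, and whose realizations are disjoint unions of classifying spaces of self equivalences. We derive their theorem from a Poincar\'e lemma and an induction on cells.
\end{abstract}

\section*{Introduction}

Much of what is known about the self equivalences of a rational space is read off the derivations of its Lie model. The basic result, due to M.~Schlessinger and J.~Stasheff \cite{SS} and to D.~Tanr\'e \cite{Ta}, is that derivations of positive degree model the universal cover of $B\aut^*(X)$, the classifying space of the pointed self equivalences of $X$. Y.~F\'elix, M.~Fuentes and A.~Murillo reached other nilpotent covers by admitting some derivations of degree zero \cite{FFM1}. In \cite{FFM2} they admitted negative degrees too, and found that a single differential graded Lie algebra (dgl) then accounts for all the spaces with a given homology.

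Let $H$ be a graded vector space, bounded above and concentrated in degrees $\ge2$. Write $\Ho_H$ for the set of rational simply connected homotopy types with reduced homology isomorphic to $H$. Let $L$ be the free Lie algebra on $V=s^{-1}H$, and let $\der L$ consist of its derivations of positive degree together with its decomposable derivations of degree $\le 0$.

\begin{theorem*}[\cite{FFM2}]
The group $\aut(V)$ acts on $\wmc(\der L)$ with orbit set $\Ho_H$, and
$$
\re{\der L}\simeq\coprod_{X\in\Ho_H}\ \coprod_{\mathcal O_X}B\aut^*_{\mathcal H}(X).
$$
\end{theorem*}

Here $\wmc$ denotes Maurer-Cartan elements up to gauge, $\re{\,\cdot\,}$ is the realization, $\mathcal O_X$ is the orbit which corresponds to $X$, and $\aut^*_{\mathcal H}(X)$ is the monoid of pointed self equivalences acting trivially on homology. The full result \cite[Theorem 4.2]{FFM2} allows any finite filtration of $H$, and this is the form we prove (Theorem \ref{main}). Its companion for a given cohomology algebra \cite[Theorem 5.3]{FFM2} follows by discarding some components (Theorem \ref{coh}).

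The original argument identifies each component by quoting \cite[Theorem 7.13]{FFM1}. The work lies in that theorem, which rests on Lie models of evaluation fibrations, Malcev complete groups and twisted products of complete dgl's. A.~Berglund and T.~Zeman later recovered it by means of algebraic groups \cite{BZ}. Both treatments concern finite complexes.

The proof given here uses none of these tools, nor the Schlessinger--Stasheff--Tanr\'e theorem, and $H$ may be infinite dimensional. It has two steps. In \S\ref{sder} we view a simplex of $\re{\der L}$ as a flat family of differentials on $L$ and trivialize it by an explicit formula. The component of a differential $d$ is then the quotient of a contractible group by a stabilizer, and this stabilizer is exactly a union of components of the monoid of endomorphisms of $(L,d)$. In \S\ref{smap} we compare that monoid with the pointed self maps of $\re{(L,d)}$ by attaching cells. The fundamental group never needs separate treatment. The theorems are deduced in \S\ref{shom} and \S\ref{scoh}.

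Both steps have precedents. The closest is Berglund's description of a Maurer-Cartan space by the orbits of a contractible gauge group \cite[Theorem 5.2]{Be3}, which has antecedents in work of V.~Hinich \cite{Hi} and J.~Pridham \cite{Pr}. Lemma \ref{radial} is a polynomial case of the non-abelian Poincar\'e lemma (see T.~Voronov \cite{Vo}), which we prove with the classical radial gauge. Proposition \ref{maps} is Quillen's theorem for mapping spaces, of which versions appear in \cite[\S3]{Be2} and \cite[\S3]{BM}. The forms and the degree shifting in Lemma \ref{sphere} are taken from \cite[\S6]{Be3}. What we contribute is the direct route from these ideas to the theorem, with each of these steps proved below.

There is also a result in \cite[\S3]{FFM2} on homotopy types with a given homotopy Lie algebra $\pi$. It is independent of the realization theorems and is not treated here.\footnote{That statement needs a further quotient by $\aut(\pi)$. If $\pi$ is abelian on generators of degrees $1$ and $4$, the Sullivan models $(\Lambda(x_2,y_5),\,dy=\lambda x^3)$ give two homotopy types, while each $\lambda\in\Q$ gives a different gauge class.}

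\section{Preliminaries}\label{spre}

Vector spaces are rational and homologically graded, and $s$ denotes suspension. We write $\lib(V)$ for the free Lie algebra on $V$, and $f_*$ for the linear part of a morphism or derivation $f$. A dgl $(\lib(V),d)$ is \emph{minimal} if $V=V_{\ge1}$ and $d_*=0$.

The polynomial forms on $\Delta^n$ make up the free commutative algebra $\Omega_n$ on $t_1,\dots,t_n$ and $dt_1,\dots,dt_n$, with differential $d_\Omega$. Its subspace $\Omega^j_n$ of $j$-forms has degree $-j$, and we put $\omega_n=n!\,dt_1\cdots dt_n$. Every simplicial module over $\Omega^0_\bullet$ is contractible, because multiplication by $t_1\in\Omega_1^0$ is a homotopy from zero to the identity.

Each dgl $M$ that we realize has a filtration which is finite in every degree. It is therefore complete, and we may take as its realization
$$
\re M=\mc(\Omega_\bullet\otimes M),
$$
where $\mc$ is the set of solutions of degree $-1$ of $d\tau+\frac12[\tau,\tau]=0$. This is homotopy equivalent to the realization used in \cite{FFM2}, by \cite[Theorem 11.13]{BFMT}. We use three standard facts about it.

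\medskip

\noindent(A) \emph{If $M=M_{\ge1}$, then $\re M$ is a Kan complex whose only vertex is $0$, and $z\mapsto\omega_kz$ induces isomorphisms $H_{k-1}(M)\cong\pi_k\re M$ for $k\ge1$.} See \cite[Theorem 1.1]{Be1} or \cite[\S6]{Be3}. In particular $\re M$ is rational and simply connected.

\medskip

\noindent(B) \emph{If $L=(\lib(V),d)$ is minimal, integration of the linear part of a simplex,
$$
\widetilde C_*(\re L;\Q)\longrightarrow (sV,0),\qquad \tau\longmapsto s\int_{\Delta^n}\tau_*,
$$
is a natural quasi-isomorphism from the reduced normalized chains.} For $\dim V<\infty$, the space $\re L$ is the Sullivan realization of the cochain algebra of $L$, and this map is dual, up to signs, to the composite of the quasi-isomorphisms in \cite[Proposition 22.8, Theorems 17.10 and 10.15]{FHT}. The general case follows because $L$ is the directed union of its sub dgl's $(\lib(W),d)$ with $W\subset V$ finite dimensional.

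\medskip

\noindent(C) \emph{Every rational simply connected space has the homotopy type of $\re L$ for some minimal $L$.} This is the existence of minimal Quillen models \cite{Qu}, \cite[Theorem 22.13]{FHT}. For the agreement of $\re{\,\cdot\,}$ with Quillen's realization see \cite{FFM3} or \cite[\S8]{Be3}.

\medskip

From now on $V$ is bounded above. Morphisms and derivations $\lib(V)\to\Omega_n\otimes M$ are tacitly extended $\Omega_n$-linearly. Their restrictions to $V$ are required to lie in $\Omega_n\otimes\Hom(V,M)$, that is, to involve only finitely many forms. This is automatic if $\dim V<\infty$. In general it passes from $V$ to each $\lib(V)_k$, which is spanned by brackets of length at most $k$, so it is preserved by composition.

For $L$ minimal and $M=M_{\ge1}$, let $\map(L,M)$ be the simplicial set whose $n$-simplices are the dgl morphisms $f\colon L\to\Omega_n\otimes M$. Such an $f$ gives the map $\Delta^n\times\re L\to\re M$, $(\alpha,\tau)\mapsto(\alpha^*f)(\tau)$. We obtain a map to the space of pointed maps,
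$$
\rho\colon\map(L,M)\longrightarrow\map_*(\re L,\re M),
$$
which is compatible with composition.

\section{Derivations and families of differentials}\label{sder}

Fix $V=V_1\oplus\dots\oplus V_m$ and a filtration $V=V^0\supset\dots\supset V^q=0$ by graded subspaces. Put $L=\lib(V)$ and
$$
U=\{u\in\aut(V):\ (u-\id)V^i\subset V^{i+1}\text{ for all }i\}.
$$

\begin{definition}[{\cite[Proposition 2.4]{FFM2}}]
The dgl $\der L$ has zero differential. It consists of all derivations of $L$ of positive degree, those of degree $0$ with $\theta_*V^i\subset V^{i+1}$ for all $i$, and those of negative degree with $\theta_*=0$.
\end{definition}

Thus $\mc(\der L)$ is the set of decomposable differentials $d$ on $L$. We write $L_d=(L,d)$.

The three conditions can be merged into one. Choose a graded complement of $V^{i+1}$ in each $V^i$, and give its elements of degree $k$ the \emph{weight} $q(m+k)+i$. Extend weights additively to brackets, and give forms weight $0$. Generators are now ordered first by degree and then by filtration. Their weights lie in $[c,2c)$ for $c=q(m+1)$, so every bracket is heavier than every generator. Hence \emph{$\der L$ consists exactly of the derivations which raise the weight}.

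Only finitely many weights occur in each degree of $\Omega_n\otimes L$, so a weight-raising operator of degree $0$ is nilpotent in each degree. For the same reason, filtering $\der L$ by the increase of weight gives a filtration which is finite in each degree.

An $n$-simplex of $\re{\der L}$ is the same as a differential
$$
\nabla=d_\Omega+\delta
$$
on $\Omega_n\otimes L$, where $\delta$ is a weight-raising $\Omega_n$-linear derivation. Indeed, $\nabla^2=0$ is the Maurer-Cartan equation for $\delta$.

Let $\Gamma_n$ be the set of $\Omega_n$-linear endomorphisms $\varphi$ of the graded Lie algebra $\Omega_n\otimes L$ such that $\varphi-\id$ raises the weight. By nilpotence, $\Gamma_\bullet$ is a simplicial group. It acts on $\re{\der L}$ by conjugation. It is contractible, since $\varphi\mapsto(\varphi-\id)|_V$ identifies it, as a simplicial set, with the $\Omega^0_\bullet$-module $(\Omega_\bullet\otimes\der L)_0$. The exponential and logarithm series are finite in each degree, so
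$$
\Gamma_0=\{\varphi\in\aut(L):\varphi_*\in U\}=\exp(\der_0L).
$$
The gauge action is $d\mapsto e^{\operatorname{ad}_\theta}d=e^\theta de^{-\theta}$, and thus $\wmc(\der L)=\mc(\der L)/\Gamma_0$.

\begin{lemma}\label{radial}
Let $\nabla$ be an $n$-simplex of $\re{\der L}$, and let $d$ be its vertex at the origin. Then $\nabla=\varphi(d_\Omega+d)\varphi^{-1}$ for some $\varphi\in\Gamma_n$.
\end{lemma}

\begin{proof}
Let $\varepsilon\colon(\Omega_n\otimes L,\nabla)\to L_d$ be evaluation at the origin, and let $K$ be its kernel. Let $\iota$ be contraction with the Euler vector field, so that $\iota(dt_i)=t_i$ and $\iota(t_i)=0$. Then
$$
N=[\nabla,\iota]=E+\theta,\qquad\text{where } E=[d_\Omega,\iota],\quad\theta=[\delta,\iota],
$$
is a derivation of degree $0$ of the Lie algebra $\Omega_n\otimes L$ which commutes with $\nabla$. So $\ker N$ is a sub dgl.

The operator $E$ multiplies each monomial in the $t_i$ and $dt_i$ by its length. It therefore vanishes on $L$ and is invertible on $K$. The operator $\theta$ is obtained by applying $\iota$ to the coefficients of $\delta$, so it raises the weight and takes values in $K$. Hence $E^{-1}\theta$ is nilpotent in each degree. It follows that $N$ is injective on $K$, and that for $x\in L$ the finite sum
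$$
\varphi(x)=\sum_{r\ge0}(-E^{-1}\theta)^rx
$$
satisfies $N\varphi(x)=0$ and $\varepsilon\varphi(x)=x$. Thus $\varphi$ is inverse to the dgl morphism $\varepsilon\colon\ker N\to L_d$, and is itself a dgl morphism. Its $\Omega_n$-linear extension lies in $\Gamma_n$ and satisfies $\nabla\varphi=\varphi(d_\Omega+d)$.
\end{proof}

\begin{proposition}\label{orbits}
The components of $\re{\der L}$ are the $\Gamma_\bullet$-orbits of its vertices, one for each class $[d]\in\wmc(\der L)$. The component of $d$ has the homotopy type of $B\aut_U(L_d)$, where $\aut_U(L_d)$ is the union of those components of the monoid $\map(L_d,L_d)$ whose vertices have linear part in $U$.
\end{proposition}

\begin{proof}
The orbits of the vertices are connected, and they cover $\re{\der L}$ by Lemma \ref{radial}. Two of them which meet share a vertex, so they come from the same gauge class and coincide. This proves the first assertion. As $\Gamma_\bullet$ is contractible, the orbit of $d$ is a classifying space for the stabilizer of $d$, which is $\Gamma_\bullet\cap\map(L_d,L_d)$.

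Let $f$ be an $n$-simplex of $\map(L_d,L_d)$. Split its linear part as $f_*=\sum_{j\ge0}f^j$, with $f^j(V_k)\subset\Omega^j_n\otimes V_{k+j}$. Since $d$ is decomposable, $d_\Omega f_*=0$. So $f^0$ is constant, and it is the linear part of every vertex of $f$. The terms $f^j$ with $j>0$ raise the weight, and so does the decomposable part of $f|_V$. Hence $f\in\Gamma_n$ if and only if $f^0\in U$, and the stabilizer is $\aut_U(L_d)$.
\end{proof}

\section{Realization of morphisms}\label{smap}

We show that $\rho$ is a weak equivalence, beginning with spheres. For $k\ge1$ put $S^k=\Delta^k/\partial\Delta^k$ and $D^{k+1}=\Delta^{k+1}/\Lambda_0^{k+1}$. The $0$th face gives an inclusion $S^k\subset D^{k+1}$ with quotient $S^{k+1}$. The form
$$
\eta=k!\sum_{i=1}^{k+1}(-1)^{i-1}t_i\,dt_1\cdots\widehat{dt_i}\cdots dt_{k+1}\in\Omega^k_{k+1}
$$
restricts to $\omega_k$ on the $0$th face and to zero on the others. Moreover $d_\Omega\eta=\omega_{k+1}$, and any product of two of the forms $\eta,\omega_{k+1}$ vanishes for degree reasons.

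Let $M=M_{\ge1}$ be a dgl. For $y\in(\Omega_n\otimes M)_k$ write $\partial y=(-1)^kdy$, where $d$ is the total differential. The element
$$
\chi(y)=d(\eta y)=\omega_{k+1}y+\eta\,\partial y\ \in\ \Omega_{k+1}\otimes\Omega_n\otimes M
$$
is a cycle of degree $-1$ whose bracket with itself is zero. So it is a Maurer-Cartan element, and it defines an $n$-simplex of $\map_*(D^{k+1},\re M)$. Its restriction to $S^k$ is $\beta_k(\partial y)$, where $\beta_k(z)=\omega_kz$ for a cycle $z$ of degree $k-1$.

Given a set $I$, let $C_k=(\Omega_\bullet\otimes M^I)_k$ and let $Z_k\subset C_k$ be the cycles. Applying $\chi$ and $\beta_k$ to each coordinate gives a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{
C_k\ar[r]^-{\partial}\ar[d]_{\chi}&Z_{k-1}\ar[d]^{\beta_k}\\
\map_*(D^{k+1},\re M)^I\ar[r]&\map_*(S^k,\re M)^I.}}
\end{equation}

\begin{lemma}\label{sphere}
The rows of \eqref{square} are Kan fibrations with contractible total spaces, and $\beta_k$ induces a bijection on $\pi_j(-,0)$ for every $j\ge0$.
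\end{lemma}

\begin{proof}
The assertion on the lower row holds because $\re M$ is a Kan complex and $D^{k+1}$ is contractible. In the upper row, $C_k$ is contractible, being an $\Omega^0_\bullet$-module. By the ordinary Poincar\'e lemma, $Z_{k-1}/\partial C_k$ is the constant simplicial vector space $H_{k-1}(M)^I$. So $\partial$ is a homomorphism onto the component of $0$, hence a Kan fibration, and $\pi_0Z_{k-1}=H_{k-1}(M)^I$. By (A), $\pi_0(\beta_k)$ is bijective for every $k\ge1$.

The map between the fibres of the two rows is $\beta_{k+1}$. Hence $\pi_{j+1}(\beta_k)$ is bijective if $\pi_j(\beta_{k+1})$ is, and we conclude by induction on $j$.
\end{proof}

\begin{proposition}\label{maps}
If $L=(\lib(V),d)$ is minimal, with $V$ bounded above, and $M=M_{\ge1}$, then $\rho\colon\map(L,M)\to\map_*(\re L,\re M)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Suppose that $V=V_{\le k}$ and argue by induction on $k$. For $k=0$ both sides are points. For $k\ge1$ let $L'=(\lib(V_{<k}),d)$, and let $I$ be a basis of $V_k$. Each $v\in I$ gives a cell $\chi(v)\colon D^{k+1}\to\re L$ whose boundary $\beta_k(\partial v)$ lies in $\re{L'}$. Attaching these cells to $\re{L'}$ produces a simply connected space $Y$ and a map $g\colon Y\to\re L$.

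Consider the composite $\widetilde C_*(Y)\to\widetilde C_*\re L\to sV$. It restricts to the quasi-isomorphism $\widetilde C_*\re{L'}\to sV_{<k}$ of (B). It sends the cell of $v$ to $sv$, because $\chi(v)_*=\omega_{k+1}v$. So it is a quasi-isomorphism, and by (B) again $g$ is a rational homology equivalence. Since $\re M$ is rational and simply connected, $g^*\colon\map_*(\re L,\re M)\to\map_*(Y,\re M)$ is a weak equivalence. It remains to see that $g^*\rho$ is one.

A morphism $L\to\Omega_n\otimes M$ consists of a morphism $f$ on $L'$ and an element $(y_v)_{v\in I}$ of $C_k$ with $\partial y_v=f(\partial v)$. A map out of $Y$ consists of a map out of $\re{L'}$ and an extension over each cell. Thus $\map(L,M)$ and $\map_*(Y,\re M)$ are the pullbacks of the rows of \eqref{square} along the rows of the commutative square
\begin{equation}\label{square2}
\vcenter{\xymatrix{
\map(L',M)\ar[r]\ar[d]_{\rho}&Z_{k-1}\ar[d]^{\beta_k}\\
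\map_*(\re{L'},\re M)\ar[r]&\map_*(S^k,\re M)^I.}}
\end{equation}
The map of pullbacks is $g^*\rho$, since every morphism $f$ on $L$ sends $\chi(v)$ to $\chi(fv)$.

By Lemma \ref{sphere}, these pullbacks are the homotopy fibres over $0$ of the rows of \eqref{square2}. The left arrow is a weak equivalence by induction. The right arrow is bijective on components and is a weak equivalence between the components of $0$, by the same lemma. So the map of homotopy fibres is a weak equivalence.
\end{proof}

\section{Rational homotopy types with a given homology}\label{shom}

Let $H$ be bounded above and concentrated in degrees $\ge2$, with a filtration $H=H^0\supset\dots\supset H^q=0$. Apply \S\ref{sder} to $V=s^{-1}H$ and $L=\lib(V)$.

\begin{definition}
For $d\in\mc(\der L)$ put $X_d=\re{L_d}$, and identify $\widetilde H_*(X_d)$ with $H$ by (B). Let $G_d$ be the group of homotopy classes of self equivalences of $X_d$ which act on $H$ by an element of $U$. Let $\aut^*_{G_d}(X_d)$ be the monoid of pointed self equivalences whose classes lie in $G_d$.
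\end{definition}

The group $\aut(L)$ acts on $\mc(\der L)$ by conjugation, extending the gauge action of $\exp(\der_0L)$. Its orbits therefore define an equivalence relation $\sim$ on $\wmc(\der L)$.

\begin{theorem}\label{main}
(i) The assignment $d\mapsto X_d$ induces bijections
$$
\wmc(\der L)/{\sim}\ \cong\ \mc(\der L)/\aut(L)\ \cong\ \Ho_H.
$$
(ii) If $\mathcal O_X\subset\wmc(\der L)$ is the equivalence class which corresponds to $X$, then
$$
\re{\der L}\simeq\coprod_{X\in\Ho_H}\ \coprod_{[d]\in\mathcal O_X}B\aut^*_{G_d}(X_d).
$$
\end{theorem}

\begin{proof}
By the naturality of (B), a morphism $f\colon L_d\to L_{d'}$ induces $f_*$ on the homology of the realizations.

(i) The first bijection is the definition of $\sim$. Conjugate differentials have isomorphic realizations, and every element of $\Ho_H$ is some $X_d$, by (C) and (B). By Proposition \ref{maps}, a homotopy equivalence $X_d\to X_{d'}$ is homotopic to the realization of a morphism $f\colon L_d\to L_{d'}$. Then $f_*$ is invertible, so $f\in\aut(L)$ and $d'=fdf^{-1}$.

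(ii) By Proposition \ref{maps}, $\rho\colon\map(L_d,L_d)\to\map_*(X_d,X_d)$ is a weak equivalence of monoids. On each side, keep the components which act on $H$ by an element of $U$. On the right these consist of homotopy equivalences, by Whitehead's theorem. We obtain a weak equivalence of monoids $\aut_U(L_d)\to\aut^*_{G_d}(X_d)$. By Proposition \ref{orbits}, the component of $d$ in $\re{\der L}$ is therefore $B\aut^*_{G_d}(X_d)$. Now group the components by (i).
\end{proof}

For the trivial filtration $U=1$, so $\exp(\der_0L)$ is the kernel of the surjection $\aut(L)\to\aut(V)$. This gives the theorem of the introduction.

\begin{corollary}\label{triv}
If $H^1=0$, then $\aut(V)$ acts on $\wmc(\der L)$ with orbit set $\Ho_H$, and each point of the orbit $\mathcal O_X$ contributes one component $B\aut^*_{\mathcal H}(X)$ to $\re{\der L}$.\qed
\end{corollary}

\begin{remark}
Theorem \ref{main} is \cite[Theorem 4.2]{FFM2} with two points of notation made precise. First, the quotient by $\sim$ is written there as a quotient by $\aut(L)/\exp(\der_0L)$, which in general is only a set of cosets.

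Second, the group $G_d$ is written there as $G$, although it depends on how the homology of $X$ is identified with $H$. For example, let $V$ have generators $x,y,z$ of degrees $1,1,3$, with filtration $V\supset\Q x\supset0$. The differentials given by $dz=[x,x]$ and $d'z=[y,y]$ both describe $\mathbb CP^2\vee S^2$. The group $G_d$ acts on homology through all of $U=\{y\mapsto y+tx\}$, whereas $G_{d'}$ acts trivially.
\end{remark}

\section{Rational homotopy types with a given cohomology algebra}\label{scoh}

Let $A$ be the augmentation ideal of a simply connected commutative graded algebra of finite dimension. Take for $H$ its dual $A^\sharp$, with the trivial filtration, and let $\Ho_A\subset\Ho_H$ consist of the types whose reduced cohomology algebra is isomorphic to $A$.

The product of $A$ is dual to a quadratic differential $d_A$ on $L$, and $\aut(A)$ is identified with the stabilizer of $d_A$ in $\aut(V)$. The cup product of $X_d$ is dual to the quadratic part $d_2$ of $d$ \cite[III.3.(9)]{Ta}. Thus $X_d\in\Ho_A$ if and only if $d_2$ is conjugate to $d_A$ under $\aut(V)$.

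\begin{definition}[{\cite[\S5]{FFM2}}]
The dgl $\DER L$ has differential $[d_A,-]$. It agrees with $\der L$ in degrees $\ge0$, and in negative degrees it consists of the derivations with $\theta(V)\subset\lib^{\ge3}(V)$.
\end{definition}

It inherits the weight filtration of $\der L$.

\begin{theorem}\label{coh}
(i) The group $\aut(A)$ acts on $\wmc(\DER L)$ with orbit set $\Ho_A$.

\noindent(ii) If $\mathcal O_X$ is the orbit which corresponds to $X$, then
$$
\re{\DER L}\simeq\coprod_{X\in\Ho_A}\ \coprod_{\mathcal O_X}B\aut^*_{\mathcal H}(X).
$$
\end{theorem}

\begin{proof}
For a simplex $\nabla=d_\Omega+\delta$ of $\re{\der L}$, let $Q(\nabla)$ be the quadratic part of the component of $\delta$ in $\Omega_n^0\otimes\der_{-1}L$. The other components of $\delta$ lie in $\Omega_n\otimes\der_{\ge0}L$, where the two dgl's agree. So translation by $d_A$ identifies $\re{\DER L}$ with the set of simplices for which $Q(\nabla)=d_A$. On vertices this identification respects the gauge actions.

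Modulo the ideal generated by the $dt_i$, every element of $\Gamma_n$ has the identity as its linear part. Conjugation by $\Gamma_n$ therefore preserves $Q$. By Proposition \ref{orbits}, $\re{\DER L}$ is a union of components of $\re{\der L}$, and $\wmc(\DER L)$ is the fibre over $d_A$ of the $\aut(V)$-equivariant map $[d]\mapsto d_2$ on $\wmc(\der L)$.

The $\aut(V)$-orbits which meet this fibre are those corresponding to $\Ho_A$. Each of them meets it in a single orbit of the stabilizer $\aut(A)$. Both assertions now follow from Corollary \ref{triv}.
\end{proof}

\end{document}
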